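# Three-body interactions in Rabi-coupled Bose gases: the complete fourth order at arbitrary detuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms dressed by a radio-frequency field acquire a three-body interaction through virtual spin excitations. In three dimensions it is known up to third order in the scattering lengths, and the next order is sensitive to short-range physics. We calculate this fourth order in closed form, for any detuning and any three scattering lengths. Short-range three-body physics enters only through four constants of the undressed gas, so the dependence on the drive is predicted. We also obtain the loss coefficient through fifth order, where the drive produces a correction proportional to the square root of the Rabi frequency. In one dimension, the fourth order gives the binding energy of a Borromean trimer together with its prefactor.

## I. Introduction

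Three-body forces in a dilute Bose gas are usually hidden by two-body collisions. Coherent coupling of two spin states changes this. It can cancel the two-body interaction of the lower dressed state, while virtual excitations of the upper state generate a three-body force.

Petrov proposed this mechanism and treated the symmetric case, with resonant coupling and equal intraspecies interactions [1]. He obtained the leading term in three dimensions (3D), noting that the next one depends on three-body parameters, and the first two terms in 2D. For asymmetric mixtures, a third-order repulsion was derived from Bogoliubov theory [2] and a second-order attraction from mean-field theory [3]. Both were observed in potassium. Third-order forces near a two-body zero crossing were studied more generally in Ref. [4]. Tiengo, Eid and Bourdel [5] recovered the two terms of Refs. [2,3] from one perturbative expansion. Their third order assumes that the second order vanishes, and they expect short-range physics and losses to spoil the fourth. For a single component, the corresponding difficulty is Wu's logarithm [6], which is handled with one three-body constant [7–9].

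In this paper, we use that idea to complete the fourth order for dressed atoms. We first expand the three-body amplitude and match it to the undressed problem, which gives the main result, Eq. (18). We then evaluate its loop integrals, deduce the effective Hamiltonian and the loss rate, and finally turn to 1D. The method is the usual low-energy expansion for short-range forces. Remainders are power-counting orders, up to logarithms, rather than rigorous bounds.

## II. Two-body amplitudes in the dressed-state basis

We set $\hbar$ and the atomic mass to one. For Rabi frequency $\Omega$ and detuning $\delta$, the spin Hamiltonian of one atom is

$$
h=\kappa^2|+\rangle\langle+|,\qquad |-\rangle=c|{\uparrow}\rangle-s|{\downarrow}\rangle,\qquad |+\rangle=s|{\uparrow}\rangle+c|{\downarrow}\rangle, \tag{1}
$$

where $\kappa^2=\tilde\Omega=\sqrt{\Omega^2+\delta^2}$, $c=\cos\theta$, $s=\sin\theta$ and $\cot2\theta=\delta/\Omega$. Let $|j\rangle$ be the symmetric pair state with $j$ atoms in $|+\rangle$. In the normalized bare basis $i=(\uparrow\uparrow,\uparrow\downarrow,\downarrow\downarrow)$,

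$$
|0\rangle=(c^2,-\sqrt2sc,s^2),\quad |1\rangle=(\sqrt2sc,c^2-s^2,-\sqrt2sc),\quad |2\rangle=(s^2,\sqrt2sc,c^2). \tag{2}
$$

The scattering lengths form the matrix $A={\rm diag}(a_{\uparrow\uparrow},a_{\uparrow\downarrow},a_{\downarrow\downarrow})$. Its dressed elements $A_{jj'}$ are related to the coupling constants of Ref. [5] by

$$
4\pi A=\begin{pmatrix}g_2&g_6/\sqrt2&g_4\\ g_6/\sqrt2&g_3/2&g_5/\sqrt2\\ g_4&g_5/\sqrt2&g_1\end{pmatrix}. \tag{3}
$$

We assume finite-range forces that conserve the number of $\uparrow$ atoms. All undressed two- and three-body scattering parameters are taken to be at most of the size set by one length $\ell$, with $\kappa\ell\ll1$. "Order $n$" means order $\ell^n$.

For the pair $(2,3)$ at relative energy $E$, put $K=\sqrt{h_2+h_3-E}$. Let $u_i(x)\to1-x/a_i$ be the undressed zero-energy radial solutions. Bethe's Wronskian argument [10], applied channel by channel, gives for the extrapolated radial function the condition $\varphi'(0)=-(A^{-1}+R\circ K^2/2)\varphi(0)$. Here $\circ$ is the entrywise product in the bare basis, and

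$$
R_{ii'}=2\int_0^\infty\big[(1-x/a_i)(1-x/a_{i'})-u_iu_{i'}\big]dx .
$$

The diagonal part $R_d$ contains the usual effective ranges. The off-diagonal elements are two further two-body constants. The pair scattering matrix is $4\pi T$, with

$$
T=A+AKA+AKAKA-\tfrac12A(R\circ K^2)A+O(\ell^4). \tag{4}
$$

We define $\tau_j=\langle j|T|0\rangle$ at $E=0$. The dressed scattering length is $a=\tau_0$. Expanding the closed-channel elements of $K$ in $E$ gives the dressed effective range $r$:

$$
a^2r=\langle0|AR_dA|0\rangle-\frac{\tau_1^2}{\kappa}-\frac{\tau_2^2}{\sqrt2\kappa}+O(\kappa\ell^4). \tag{5}
$$

Only one more vertex contributes at fourth order: a three-body contact interaction $\mathcal C=O(\ell^4)$. It acts on the four symmetric three-atom spin states and is diagonal in the bare basis. It does not depend on the drive, because local vertices are polynomial in $h$ and each factor of $h$ costs $\ell^2$. The $p$-wave vertex, of order $\ell^3$, acts on spin-singlet pairs. It can be neither the first nor the last collision between symmetric spin states, so it enters at fifth order.

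## III. Three-body scattering up to fourth order

We write $|\pm;j\rangle$ for a spectator in $|\pm\rangle$ and a pair in $|j\rangle$. The operator $H=h_1+h_2+h_3$ has eigenvalues $\kappa_n^2=n\kappa^2$, with $n=0,\dots,3$, and projectors $P_n$. The totally symmetric states are

$$
|S_n\rangle=\sqrt{1-n/3}\,|-;n\rangle+\sqrt{n/3}\,|+;n-1\rangle .
$$

For three atoms colliding at zero energy in $|S_0\rangle$, the wave function outside the range of the forces is

$$
\Psi=(2\pi)^6\delta({\bf p}_1)\delta({\bf p}_2)|S_0\rangle-\Big(\sum_i\frac{p_i^2}{2}+H\Big)^{-1}\Big[\sum_iF_i(p_i)+\mathcal C|S_0\rangle\Big], \tag{6}
$$

where $\mathcal C$ is kept to first order. The sources $F_i$ follow from $F=F_1$ by permuting the spins. Each pair scatters the incoming wave and the waves emitted by the other two pairs. This gives the Skorniakov–Ter-Martirosian equation [11], used for the symmetric case in Ref. [1]:

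$$
F(p)=4\pi T(p)\Big[(2\pi)^3\delta({\bf p})|S_0\rangle-\int_kG({\bf p},{\bf k})\,MF(k)\Big]. \tag{7}
$$

Here $\int_k=\int d^3k/(2\pi)^3$, $G=(p^2+k^2+{\bf p}\cdot{\bf k}+H)^{-1}$, and $T(p)$ is Eq. (4) with $K=\sqrt{3p^2/4+H}$. The matrix $M$ is twice the exchange of spins 1 and 2, projected on symmetric pair states. The total symmetrizer on that space is $(1+M)/3$, so

$$
M=3\sum_n|S_n\rangle\langle S_n|-1 .
$$

For momenta below $\kappa$, the dressed atoms behave as spinless bosons. Tan [8] showed that the open-channel component of the bracket in Eq. (6) then has the small-momentum form

$$
\sum_i\Big[4\pi a(2\pi)^3\delta({\bf p}_i)-\frac{32\pi^2a^2}{p_i^2}+\frac{16\pi^2wa^3}{p_i}+64\pi wa^4\ln\frac{p_i}{\mu}\Big]+D(\mu), \tag{8}
$$

with $w=4\pi/3-\sqrt3$. This defines the scattering hypervolume $D$. Tan chooses $\mu=1/|a|$, and we leave $\mu$ free.

It is convenient to split $v=MT(0)|S_0\rangle$ into its components $v_n=P_nv$:

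$$
v_0=2a|-;0\rangle,\qquad v_1=\tau_1\big(|-;1\rangle+\sqrt2|+;0\rangle\big),\qquad v_2=\sqrt2\,\tau_2|+;1\rangle . \tag{9}
$$

We also set $y_n=Av_n$, where $A$ acts on the pair. For $p\neq0$, iterating Eq. (7) gives

$$
\begin{aligned}
\frac{\langle S_0|F(p)\rangle}{16\pi^2}={}&-\langle S_0|T(p)\frac{1}{p^2+H}|v\rangle
+4\pi\int_k\langle S_0|T(p)MG({\bf p},{\bf k})T(k)\frac1{k^2+H}|v\rangle\\
&-(4\pi)^2\int_k\int_q\langle v|G({\bf p},{\bf k})\,AMG({\bf k},{\bf q})A\,\frac1{q^2+H}|v\rangle+O(\ell^5).
\end{aligned} \tag{10}
$$

The hypervolume is $\langle S_0|\mathcal C|S_0\rangle$ plus $48\pi^2$ times the constant term of Eq. (10) as $p\to0$. We take the three terms in turn.

In the first term the spectator stays in $|-\rangle$, so it equals $-2aT_{00}(p)/p^2-\tau_1T_{01}(p)/(p^2+\kappa^2)$. With $T_{00}=a+\frac{\sqrt3}{2}a^2p+\frac34(a^3-\frac12a^2r)p^2+\dots$, it becomes

$$
-\frac{2a^2}{p^2}-\frac{\sqrt3a^3}{p}-\frac{\tau_1^2}{\kappa^2}-\frac32a^4+\frac34a^3r . \tag{11}
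$$

In the second term, $T(k)=A+AKA$ is sufficient. Let $m$ and $n$ label the sectors of the left and right propagators. For $m=n=0$ we separate $T_{00}(0)=a$ and use $4\pi\int_kk^{-2}(p^2+k^2+{\bf p}\cdot{\bf k})^{-1}=\pi/3p$. This piece gives $4\pi a^3/3p+2\pi a^4/\sqrt3$. For all other $(m,n)$ we can set $p=0$, and the part $A$ of $T(k)$ gives

$$
\begin{aligned}
d_3&=\sum_{(m,n)\neq(0,0)}\frac{\langle v_m|A|v_n\rangle}{\kappa_m+\kappa_n}\\
&=\frac1\kappa\Big[4a\tau_1A_{01}+\tau_1^2\Big(A_{00}+\frac{A_{11}}2\Big)+4(\sqrt2-1)\tau_1\tau_2A_{01}+\frac{\tau_2^2A_{11}}{\sqrt2}\Big].
\end{aligned} \tag{12}
$$

The part $AKA$ and the last term of Eq. (10) contain a middle sector $l$. Together they give

$$
d_4(\Lambda)=\sum_{(m,l,n)\neq(0,0,0)}\Big[\langle y_m|P_l|y_n\rangle J_{mln}-\langle y_m|MP_l|y_n\rangle I_{mln}\Big], \tag{13}
$$

where, with $K_l=\sqrt{3k^2/4+\kappa_l^2}$,

$$
J_{mln}=\int_k\frac{4\pi K_l}{(k^2+\kappa_m^2)(k^2+\kappa_n^2)},\qquad
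I_{mln}=\int_k\int_q\frac{(4\pi)^2}{(k^2+\kappa_m^2)(k^2+q^2+{\bf k}\cdot{\bf q}+\kappa_l^2)(q^2+\kappa_n^2)} .
$$

In $J_{0l0}$, $K_l$ is replaced by $K_l-\kappa_l$, since $T_{00}(0)$ has already been counted. Both integrals diverge logarithmically, and we restrict $k<\Lambda$. Another regulator would only shift $\mathcal C$.

The term $(0,0,0)$ must be kept at finite $p$. Section IV gives

$$
J_{000}=\frac{\sqrt3}{\pi}\Big(\ln\frac\Lambda p+c_0\Big),\qquad I_{000}=\frac23\Big(\ln\frac\Lambda p+c_0\Big),\qquad c_0=1-\frac{\pi}{2\sqrt3}. \tag{14}
$$

Its contribution is $4a^4(J_{000}-2I_{000})=-(4w/\pi)a^4[\ln(\Lambda/p)+c_0]$. All the singular terms of Eq. (8) are now reproduced.

Since $\sum_ny_n=AMA|S_0\rangle$ at leading order, the full cutoff dependence of Eq. (10) is $\langle S_0|\mathcal L|S_0\rangle\ln\Lambda$, where

$$
\mathcal L=AMA\Big(\frac{\sqrt3}\pi-\frac23M\Big)AMA . \tag{15}
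$$

This operator does not depend on the drive. On the symmetric bare states it is diagonal, with $\mathcal L_{\uparrow\uparrow\uparrow}=-4wa_{\uparrow\uparrow}^4/\pi$ and

$$
\mathcal L_{\uparrow\uparrow\downarrow}=\frac{2\beta^2}{3}\Big[\frac{\sqrt3}\pi\big((\alpha+\beta)^2+2\alpha^2\big)-\frac23(\alpha+\beta)(5\alpha+\beta)\Big],\qquad \alpha=a_{\uparrow\uparrow},\ \beta=a_{\uparrow\downarrow}.
$$

The other two elements follow by exchanging $\uparrow$ and $\downarrow$.

To eliminate $\mathcal C$, we repeat the calculation with $H=0$, between symmetric bare states. Every propagator is now gapless, and $T(p)=A+\frac{\sqrt3}2A^2p+\frac34(A^3-\frac12AR_dA)p^2$. The constant in the source, with logarithms written as $\ln(p_i/\mu)$, defines the diagonal matrix $\mathcal D(\mu)$ of undressed hypervolumes. The same three steps give

$$
\mathcal D(\mu)=\mathcal C+48\pi^2\Big[\mathcal L\ln\frac\Lambda\mu+\mathcal Q\Big], \tag{16}
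$$

$$
\mathcal Q=\frac38AR_dAMA-\frac34A^3MA+\frac{\pi}{2\sqrt3}A^2MAMA+c_0\mathcal L . \tag{17}
$$

The elements $\mathcal D_{\uparrow\uparrow\uparrow}$ and $\mathcal D_{\downarrow\downarrow\downarrow}$ are Tan's hypervolumes of the pure gases. The mixed elements are the counterparts, in this convention, of those introduced in Ref. [12].

When Eq. (16) is used to remove $\mathcal C$, the cutoff cancels, and we obtain the main result:

$$
\boxed{\;D(\mu)=48\pi^2\Big[-\frac{\tau_1^2}{\kappa^2}+d_3+d_4(\mu)+\frac34a^3r+c_1a^4\Big]+\bar{\mathcal D}(\mu)+O(\kappa\ell^5)\;} \tag{18}
$$

Here $c_1=2\pi/\sqrt3-3/2-4wc_0/\pi\simeq1.836$. With $\mathcal D'=\mathcal D-48\pi^2\mathcal Q$,

$$
\bar{\mathcal D}=c^6\mathcal D'_{\uparrow\uparrow\uparrow}+3c^4s^2\mathcal D'_{\uparrow\uparrow\downarrow}+3c^2s^4\mathcal D'_{\uparrow\downarrow\downarrow}+s^6\mathcal D'_{\downarrow\downarrow\downarrow}. \tag{19}
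$$

At fixed $\theta$, Eq. (18) consists of terms in $\tilde\Omega^{-1}$, $\tilde\Omega^{-1/2}$ and $\ln\tilde\Omega$, plus a constant. The coefficient of $\ln\tilde\Omega$ is $-24\pi^2[\langle S_0|\mathcal L|S_0\rangle+4wA_{00}^4/\pi]$. The ranges and the undressed hypervolumes affect only the constant. Thus the difference between the values of $D$ at two drive strengths with the same $\theta$ depends only on the three scattering lengths.

The derivation also applies to more than two spin states, provided the lowest dressed state is nondegenerate. The $\kappa_n^2$ are then the eigenvalues of $H$, the sums in Eqs. (12) and (13) keep their form, and $\bar{\mathcal D}=\langle S_0|\mathcal D'|S_0\rangle$. The term $\tau_1^2/\kappa^2$ becomes a sum over pair states with exactly one excited atom.

## IV. Closed form of the loop integrals

For $l\neq0$, we define

$$
\cos\phi_n=\frac{\sqrt3\kappa_n}{2\kappa_l},\qquad X_l=\ln\frac{\sqrt3\Lambda}{\kappa_l},\qquad z(\beta)=\frac{(2\beta/\pi)\sin\beta-1}{\cos\beta},
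$$

where $\phi_n$ lies in $[0,\pi/2]$ or is imaginary. The substitution $k=(2\kappa_l/\sqrt3)\sinh x$, familiar from the Efimov problem [13], gives

$$
\frac2\pi\int_0^\Lambda\frac{K_l\,dk}{k^2+\kappa_n^2}=\frac{\sqrt3}\pi\big(X_l+\phi_n\tan\phi_n\big).
$$

Partial fractions then yield

$$
J_{mln}=\frac{\sqrt3}{\pi}\Big[X_l+\frac{\phi_m\sin2\phi_m-\phi_n\sin2\phi_n}{\cos2\phi_m-\cos2\phi_n}\Big]. \tag{20}
$$

For $m=n\neq0$ the fraction becomes $-\frac12-\phi_n\cot2\phi_n$. For the subtracted integral $J_{0l0}$ it is replaced by $-1$.

The same substitution for $q$ factorizes the middle denominator of $I$:

$$
k^2+q^2\pm kq+\kappa_l^2=\tfrac43\kappa_l^2\big[\cosh(x+x')\mp\tfrac12\big]\big[\cosh(x-x')\pm\tfrac12\big]. \tag{21}
$$

After the angular integration,

$$
I_{mln}=\frac2{\pi^2}\iint_{x,x'>0}f_m(x)f_n(x')\,[\lambda(x-x')-\lambda(x+x')]\,dx\,dx',
$$

with $f_n=\sinh2x/(\cosh2x+\cos2\phi_n)$ and $\lambda(x)=\ln[(2\cosh x+1)/(2\cosh x-1)]$. Their transforms are

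$$
\int_{-\infty}^{\infty}\lambda\, e^{i\nu x}dx=\frac{2\pi\sinh(\pi\nu/6)}{\nu\cosh(\pi\nu/2)},\qquad
\int_0^\infty f_n\sin\nu x\,dx=\frac{\pi\cosh\nu\phi_n}{2\sinh(\pi\nu/2)} . \tag{22}
$$

Differences of $I_{mln}$ at fixed $l$ converge, so Parseval's identity applies to them. Up to a term independent of $m$ and $n$, it gives $I_{mln}=\Phi(\phi_m+\phi_n)+\Phi(\phi_m-\phi_n)$, where

$$
\Phi(\psi)=\int_0^\infty\frac{(\cosh\nu\psi-1)\sinh(\pi\nu/6)}{\nu\cosh(\pi\nu/2)\sinh^2(\pi\nu/2)}\,d\nu .
$$

Writing $1/(\cosh\cdot\sinh^2)=\cosh/\sinh^2-1/\cosh$ and integrating the first term by parts, we find

$$
\int_0^\infty\frac{\cosh\nu\beta-1}{\cosh(\pi\nu/2)\sinh^2(\pi\nu/2)}\,d\nu=z(\beta)+1 . \tag{23}
$$

Hence $2\Phi'(\psi)=z(\psi+\pi/6)-z(\psi-\pi/6)$. By dimensional analysis, the remaining term is $\frac23\ln(\Lambda/\kappa_l)$ plus a number. That number is fixed by the limit $\kappa_l\to0$ at $n=0$, where the $q$ integral equals $\pi/3k$ and $I\to\frac23\ln(\Lambda/\kappa_m)$. The result is

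$$
I_{mln}=\frac23X_l+\frac12\sum_\pm\Big[Y\big(\phi_m\pm\phi_n+\tfrac\pi6\big)-Y\big(\phi_m\pm\phi_n-\tfrac\pi6\big)\Big]. \tag{24}
$$

Here $Y(\beta)=\int_0^\beta z$ is analytic for $|{\rm Re}\,\beta|<3\pi/2$. On the real axis it is given by the Clausen function:

$$
Y(\beta)=\frac{{\rm Cl}_2(\pi-2\beta)}{\pi}+\Big(1-\frac{2\beta}\pi\Big)\ln|2\cos\beta|-\ln(2+2\sin\beta).
$$

The integrals with $l=0$ are limits of Eqs. (20) and (24), and are symmetric in $m,n$. Those needed in Eq. (13) are

$$
J_{001}=J_{101}+\frac{\sqrt3}{2\pi}=\frac{\sqrt3}\pi\ln\frac\Lambda\kappa,\qquad I_{001}=I_{101}-Y(\pi/6)=\frac23\ln\frac\Lambda\kappa .
$$

Finally, $J_{000}$ and $I_{000}$ are $\sqrt3/2$ and $\pi/3$ times

$$
\int_k\frac{4\pi}{k(p^2+k^2+{\bf p}\cdot{\bf k})}=\frac1\pi\int_{-\infty}^{\ln(\Lambda/p)}e^x\lambda(x)\,dx .
$$

At $i\nu=1-\eta$, the first transform in Eq. (22) equals $2/\eta+2c_0+O(\eta)$. The last integral over $x$ is therefore $2[\ln(\Lambda/p)+c_0]$, which proves Eq. (14).

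## V. Effective Hamiltonian and condensate energy

When $a=0$, the dressed gas at low density $\bar n$ has energy density $D\bar n^3/6$. The three-body constant in the effective Hamiltonian of Ref. [5] is then $g_{\rm 3b}=D/2$. For $a>0$, the coefficient of $\bar n^3$ is $(D+12\pi^2a^3r)/6$, apart from Wu's logarithm and a universal multiple of $a^4$ [8].

At second order, Eq. (18) gives the energy density $-g_6^2\bar n^3/4\tilde\Omega$ of Refs. [3,5]. The third-order part of $(D+12\pi^2a^3r)/48\pi^2$ is

$$
\frac1\kappa\Big[\Big(4A_{00}-\frac32A_{11}+4(\sqrt2-1)A_{02}\Big)A_{01}^2-2\sqrt2A_{01}A_{12}A_{02}+\frac{(A_{11}-A_{00})A_{02}^2}{\sqrt2}\Big]. \tag{25}
$$

This can be checked in Bogoliubov theory, by correcting the second-order pair energy to first order in $\bar n$ and leaving aside the gapless term that produces the Lee-Huang-Yang energy. The tilt $-\bar ng_6/2\tilde\Omega$ of the condensate spinor contributes $-2A_{01}(A_{11}A_{01}+\sqrt2A_{12}A_{02})/\kappa$. The mean-field shifts of the excited modes, $\delta h_{--}=\bar ng_2$, $\delta h_{+-}=\bar ng_6$ and $\delta h_{++}=\bar n(g_3/2-g_2)$, contribute the rest.

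For $g_2=g_6=0$, Eq. (25) agrees with Refs. [1,2,5]. If only $g_6$ vanishes, the factor $g_3$ in the third-order energy of Ref. [5] must be replaced by $g_3-2g_2$.

The structure of the fourth order can be tested against Petrov's symmetric 2D result, in which the leading term is multiplied by $1-3\xi\ln(4/3)$ [1]. Only $(m,l,n)=(2,2,2)$ contributes, and the middle collision has amplitude $4\pi\xi[1+\xi\ln(K_2^2/\kappa_2^2)]$. The relative one-loop correction is $\xi\int_0^\infty(1+u)^{-2}\ln(1+3u/4)\,du=3\xi\ln(4/3)$. With Feynman parameters, the two-loop correction is

$$
-2\xi\int_1^{\sqrt3}\ln\frac{(3-u)(1+u)}{(3+u)(u-1)}\,du=-6\xi\ln\frac43 .
$$

Their sum is Petrov's value.

As an example in 3D, suppose that the detuning and one scattering length are tuned so that $a=\tau_1=0$. This removes both the two-body force and the three-body attraction. Only $v_2$ survives, and

$$
D=48\pi^2\Big[\frac{\tau_2^2A_{11}}{\sqrt2\kappa}+2A_{02}^2\big(b_2A_{11}^2+b_3A_{12}^2\big)\Big]+\bar{\mathcal D}(\mu). \tag{26}
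$$

The angles are $\phi_2=\pi/6$ for $l=2$ and $\phi_2=\pi/4$ for $l=3$, so

$$
\begin{aligned}
b_2&=J_{222}-I_{222}=\Big(\frac{\sqrt3}\pi-\frac23\Big)\ln\frac\mu\kappa+\frac{\sqrt3}{2\pi}\Big(\ln\frac32-1\Big)-\frac16+\frac43\ln2-\frac{{\rm Cl}_2(\pi/3)}{3\pi},\\
b_3&=J_{232}-2I_{232}=\Big(\frac{\sqrt3}\pi-\frac43\Big)\ln\frac\mu\kappa-\frac{\sqrt3}{2\pi}+\frac43\ln3+\frac{2\,{\rm Cl}_2(\pi/3)}{3\pi}.
\end{aligned}
$$

The constant parts are $0.486$ and $1.405$.

## VI. Three-body losses

A dilute condensate decays as $d\bar n/dt=-\Gamma\bar n^3$, with $\Gamma=-{\rm Im}\,D$ [14]. The two-body parameters are real, and the loops have no open phase space at threshold. The only imaginary part therefore comes from $\mathcal C$, which lets us go one order further.

At fifth order, $\mathcal C$ is preceded or followed by a single pair collision, and the two orderings contribute equally. We thus need the wave function (6) with all three atoms at the same point, to first order in $A$:

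$$
|S_0\rangle-\sum_{\rm pairs}\int_k\frac{4\pi}{k^2+H}A|S_0\rangle=|S_0\rangle+\sum_{\rm pairs}\Big(\sqrt H-\frac{2\Lambda}{\pi}\Big)A|S_0\rangle .
$$

The term in $\Lambda$ is diagonal in the bare basis and independent of the drive, so it is absorbed in $\mathcal C$. The remaining term multiplies the amplitude of each bare pair $i$ by $1+\epsilon_i$, where $\epsilon_i=\kappa\big(A_{01}\langle i|1\rangle+\sqrt2A_{02}\langle i|2\rangle\big)/\langle i|0\rangle$. Using Eq. (2),

$$
\begin{aligned}
\epsilon_{\uparrow\uparrow}&=\sqrt2\kappa\,(A_{02}\tan^2\theta+A_{01}\tan\theta),\\
\epsilon_{\uparrow\downarrow}&=-\sqrt2\kappa\,(A_{02}+A_{01}\cot2\theta),\\
\epsilon_{\downarrow\downarrow}&=\sqrt2\kappa\,(A_{02}\cot^2\theta-A_{01}\cot\theta).
\end{aligned}
$$

In terms of the undressed coefficients $\Gamma_{\sigma\sigma'\sigma''}=-{\rm Im}\,\mathcal D_{\sigma\sigma'\sigma''}$,

$$
\begin{aligned}
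\Gamma={}&c^6\Gamma_{\uparrow\uparrow\uparrow}(1+6\epsilon_{\uparrow\uparrow})+3c^4s^2\Gamma_{\uparrow\uparrow\downarrow}(1+2\epsilon_{\uparrow\uparrow}+4\epsilon_{\uparrow\downarrow})\\
&+3c^2s^4\Gamma_{\uparrow\downarrow\downarrow}(1+2\epsilon_{\downarrow\downarrow}+4\epsilon_{\uparrow\downarrow})+s^6\Gamma_{\downarrow\downarrow\downarrow}(1+6\epsilon_{\downarrow\downarrow})+O(\kappa^2\ell^6).
\end{aligned} \tag{27}
$$

The leading term is the expected average over spin populations. The correction grows as $\sqrt{\tilde\Omega}$ and involves no new parameter.

Consider the $^{39}$K mixture of Ref. [2], with $(a_{\uparrow\uparrow},a_{\uparrow\downarrow},a_{\downarrow\downarrow})=(33.4,-53.2,83.4)\,a_0$, where losses occur mostly in $\downarrow$. At $g_6=0$ and $\tilde\Omega/2\pi=10$ kHz, we have $\kappa A_{02}\simeq0.017$ and $\cot^2\theta\simeq1.58$. In the low-density limit, the drive then increases the $\downarrow\downarrow\downarrow$ loss by $6\epsilon_{\downarrow\downarrow}\simeq23\%$.

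## VII. Generalization to 1D systems

We now consider the strictly 1D contact model. Let $U$ be the matrix (3) built from the 1D coupling constants, with $\|U\|\ll\kappa$. The pair amplitude $4\pi T$ becomes $[U^{-1}+(2K)^{-1}]^{-1}$. We define

$$
\tau_j=\langle j|\big[U^{-1}+{\rm diag}\big(0,\tfrac1{2\kappa_1},\tfrac1{2\kappa_2}\big)\big]^{-1}|0\rangle
$$

and work at the two-body zero crossing $\tau_0=0$. We take $U_{01}$ comparable to $\|U\|$, so that the three-body force is attractive. The vectors $v_n$ are given by Eq. (9) with $a=0$, and $y_n=Uv_n$.

Relative motion of three atoms on a line is two-dimensional, so a weak attraction binds with an exponentially small energy [15,16]. The exponent is inversely proportional to a coupling of order $U^2$. The prefactor therefore requires the fourth order.

At energy $-\varepsilon$, we eliminate all states containing a $|+\rangle$ atom. This leaves pair forces and a three-body kernel $V_3=O(U^2)$. The pair strength is $\tau_0$ evaluated at energy $-K_0^2$. It vanishes as $U^2K_0^2/\kappa^3$ at small $K_0$ and increases with $K_0$, so it is repulsive and there is no dimer. Its zero also cancels the two adjacent factors $1/2K_0$ in any loop. The pair forces thus produce no logarithm and change the propagator between two kernels $V_3$ only by $O(U^2/\kappa^2)$.

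As $\varepsilon\to0$, that propagator is a finite part plus $B=\ln(3\kappa^2/\varepsilon)/2\sqrt3\pi$ times evaluation at zero momentum. We sum all finite parts into a constant $\gamma$. What remains is the geometric series $\gamma-\gamma^2B+\dots=(\gamma^{-1}+B)^{-1}$, whose pole is the trimer:

$$
E_3=-3\tilde\Omega\,\exp\Big(\frac{2\sqrt3\pi}{\gamma}\Big)\big[1+O(\|U\|/\kappa)\big]. \tag{28}
$$

To find $\gamma$, we evaluate the terms of Eq. (10) in 1D. The fourth order involves

$$
\tilde J_{mln}=\int\frac{dk/2\pi}{2K_l(k^2+\kappa_m^2)(k^2+\kappa_n^2)}=\frac{\sqrt3}{2\pi\kappa_l^2}\,\frac{\phi_n/\sin2\phi_n-\phi_m/\sin2\phi_m}{\kappa_m^2-\kappa_n^2},
$$

taken as a limit for $m=n$. It also involves $\tilde I_{mln}$, the integral of the three propagators of $I_{mln}$ with measure $dk\,dq/(2\pi)^2$. By Eq. (21),

$$
\frac{dk\,dq}{k^2+q^2+kq+\kappa_l^2}=\frac{dx\,dx'}2\Big[\frac1{\cosh(x+x')-\frac12}+\frac1{\cosh(x-x')+\frac12}\Big].
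$$

The outer propagators are even, so this is again a convolution. The Fourier transform of $\sum_\pm(\cosh x\pm\frac12)^{-1}$ is $4\pi\cosh(\pi\nu/6)/[\sqrt3\cosh(\pi\nu/2)]$. That of $(\sinh^2x+\cos^2\phi)^{-1}$ is $2\pi\sinh(\nu\phi)/[\sin2\phi\,\sinh(\pi\nu/2)]$. Equation (23) then gives

$$
\tilde I_{mln}=\frac{3\sqrt3}{32\kappa_l^4\sin2\phi_m\sin2\phi_n}\sum_\pm\Big[z\big(\phi_m+\phi_n\pm\tfrac\pi6\big)-z\big(\phi_m-\phi_n\pm\tfrac\pi6\big)\Big].
$$

For $l=0$, only $m=n=1$ occurs, and $\kappa_0^2$ is replaced by $\varepsilon$. The two formulas tend to $\kappa^4\tilde J_{101}=B-1/2\sqrt3\pi$ and $\kappa^4\tilde I_{101}=B-5/36$. The contribution of this sector is $-3U_{01}^4(\tilde J_{101}+2\tilde I_{101})$. Its logarithm is $-(3U_{01}^2/\kappa^2)^2B$, as the geometric series requires. Collecting the finite parts,

$$
\begin{aligned}
\frac\gamma3={}&-\frac{\tau_1^2}{\kappa^2}+\frac1{\kappa^3}\Big[\frac{\tau_1^2(U_{11}+2U_{00})}4+(2-\sqrt2)\tau_1\tau_2U_{01}+\frac{\tau_2^2U_{11}}{4\sqrt2}\Big]+\Big(\frac5{18}+\frac1{2\sqrt3\pi}\Big)\frac{U_{01}^4}{\kappa^4}\\
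&-\sum_{l=1}^3\sum_{m,n=1}^2\Big[\langle y_m|P_l|y_n\rangle\tilde J_{mln}+\langle y_m|MP_l|y_n\rangle\tilde I_{mln}\Big]+O(U^5/\kappa^5).
\end{aligned} \tag{29}
$$

The remainder changes $1/\gamma$ by $O(U/\kappa)$, which is the accuracy stated in Eq. (28). Since no pair is bound, the trimer is Borromean.

The expansion (29) also holds for $g_6=0$. Its leading term then corresponds to the energy density $\gamma\bar n^3/6=g_4^2g_3\bar n^3/(16\sqrt2\,\tilde\Omega^{3/2})$. This is twice the 1D value printed in the arXiv version of Ref. [5], and it agrees with the momentum sum given there when that sum is evaluated in 1D.

## VIII. Conclusion

We have obtained the three-body interaction of Rabi-dressed bosons through fourth order, without restriction on the detuning or on the ratios of the scattering lengths. Short-range physics does enter at this order, but only through effective ranges and four hypervolumes of the undressed gas. Once these are known, Eq. (18) predicts the interaction for every drive with $\kappa\ell\ll1$. The same expansion gives the loss coefficient through fifth order and the 1D trimer energy with its prefactor.

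We have not calculated the real part of the fifth order, which also involves $p$-wave scattering. The resonant regime $\kappa\ell\gtrsim1$, where the drive modifies Efimov physics [17], is outside the expansion. The most direct experimental test would be to measure the loss rate of a dilute dressed condensate at fixed $\delta/\Omega$, for which Eq. (27) predicts a linear dependence on $\sqrt{\tilde\Omega}$.

## References

1. D. S. Petrov, Phys. Rev. Lett. **112**, 103201 (2014).
2. L. Lavoine, A. Hammond, A. Recati, D. S. Petrov and T. Bourdel, Phys. Rev. Lett. **127**, 203402 (2021).
3. A. Hammond, L. Lavoine and T. Bourdel, Phys. Rev. Lett. **128**, 083401 (2022).
4. A. Pricoupenko and D. S. Petrov, arXiv:2012.10429.
5. S. Tiengo, R. Eid and T. Bourdel, arXiv:2503.21270.
6. T. T. Wu, Phys. Rev. **115**, 1390 (1959).
7. E. Braaten and A. Nieto, Eur. Phys. J. B **11**, 143 (1999).
8. S. Tan, Phys. Rev. A **78**, 013636 (2008).
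9. X. Y. Yin, D. Blume, P. R. Johnson and E. Tiesinga, arXiv:1408.2565.
10. H. A. Bethe, Phys. Rev. **76**, 38 (1949).
11. G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).
12. Z. Wang and S. Tan, arXiv:2103.13869.
13. A. O. Gogolin, C. Mora and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008).
14. S. Zhu and S. Tan, arXiv:1710.04147.
15. B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
16. Y. Sekino and Y. Nishida, Phys. Rev. A **97**, 011602 (2018).
17. A. N. Zulli, B. C. Mulkerin, M. M. Parish and J. Levinsen, arXiv:2501.18844.
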